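\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\renewcommand\a{\mathtt{0}}
\renewcommand\b{\mathtt{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[$q$-Markoff and Jones polynomials are almost always injective]
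{The $q$-Markoff map and the Jones polynomial of two-bridge links are almost always injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Markoff number; $q$-analog; two-bridge link; Jones polynomial}
\subjclass[2020]{Primary 11J06, 57K14; Secondary 68R15, 05A30}

\begin{abstract}
The Markoff injectivity conjecture concerns one entry of a matrix product indexed by a binary word. The $q$-analog of this entry is known to be injective on Christoffel words, but not on all words. We prove that, outside an exponentially small proportion of the words of length~$n$, the only failure of injectivity is a mirror symmetry. The same proof shows that the Jones polynomial distinguishes all but an exponentially small proportion of the two-bridge links with $n$ crossings from every other two-bridge link. We also answer a question of Labb\'e, Lapointe and Steiner, by giving two words of length $36$ whose images coincide although they are not related by the known identities.
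\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ over $\{\a,\b\}$, let $\widetilde w$ be $w$ read backwards, and let $\overline w$ be $\widetilde w$ with the two letters exchanged. We write $|w|$ for the length of $w$ and $|w|_a$ for the number of occurrences of the letter $a$. Let $M_q$ and $\sigma$ be the monoid homomorphisms given by
\[
M_q(\a)=L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix},\quad
M_q(\b)=R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\quad
\sigma(\a)=\b\a,\quad \sigma(\b)=\b\b\a\a,
\]
and put $\mu_q=M_q\circ\sigma$. As $w$ runs through the Christoffel words, the upper right entry $\mu_1(w)_{12}$ runs through the Markoff numbers. The Markoff injectivity conjecture, which goes back to Frobenius, asserts that no number is reached twice; see \cite{Aig13,Reu19}.

The matrices $\mu_q(w)$ were introduced in \cite{LMG21}, and the injectivity of the \emph{$q$-Markoff map} $w\mapsto\mu_q(w)_{12}$ was first studied in \cite{LL22}. Labb\'e, Lapointe and Steiner \cite{LLS23} proved that it is injective on Christoffel words. On arbitrary words, they found two families of collisions. For every word $g$ and all $p_1,\dots,p_{2k}\in\{\a\b,\b\a\}$,
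\begin{align}
\mu_q(\a g\b)_{12}&=\mu_q(\a\widetilde g\b)_{12},\label{e:first}\\
\mu_q(\a\, g\,p_1\,\widetilde g\,p_2\,g\cdots\widetilde g\,p_{2k}\,g\,\b)_{12}
&=\mu_q(\a\, g\,\widetilde p_{2k}\,\widetilde g\,\widetilde p_{2k-1}\,g\cdots\widetilde g\,\widetilde p_{1}\,g\,\b)_{12}.\label{e:second}
\end{align}
They asked whether there are other collisions, and expected that there are none \cite[Question~3.5]{LLS23}.

Only $O(n)$ of the $2^n$ words of length $n$ are Christoffel words. Our first result determines the fiber of almost every word.

\begin{theorem}\label{thm:markoff}
There is a constant $\theta<2$ such that the following holds for all but $O(\theta^n)$ words $w$ of length $n$: if $w'\ne w$ and $\mu_q(w')_{12}=\mu_q(w)_{12}$, then $w=\a g\b$ and $w'=\a\widetilde g\b$ for some word $g$. In particular, $\mu_q(w)_{12}$ takes $7\cdot2^{n-3}+O(\theta^n)$ distinct values on the words of length $n$.
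\end{theorem}

The same matrices define the $q$-rational numbers of Morier-Genoud and Ovsienko \cite{MO20}. For $u\in\{\a,\b\}^*$, put
\[
\binom{N_u}{S_u}=M_q(\b u)\binom11
\quad\text{and}\quad
J_u=qN_u+(1-q)S_u.
\]
The fraction $r/s=N_u(1)/S_u(1)$ runs exactly once through the rational numbers greater than $1$, and $N_u/S_u$ is its $q$-analog. Let $K_u$ be the two-bridge link associated with $r/s$. By \cite[Appendix~A]{MO20}, its Jones polynomial is
\begin{equation}\label{e:jones}
V_{K_u}(t)=\pm t^{k/2}J_u(-t^{-1})\quad\text{for some }k\in\Z.
\end{equation}
For example, $u=\b\a$ gives $r/s=5/2$ and the figure-eight knot, with
\[
N_u=1+2q+q^2+q^3\quad\text{and}\quad J_u=1+q+q^2+q^3+q^4.
\]

Kanenobu \cite{Kan86} showed that arbitrarily many two-bridge knots can share a Jones polynomial. Such coincidences were tabulated in \cite{KS93} and \cite{LR21}. In the latter paper, Lawrence and Rosenstein give moves that produce coincidences, and they remark that it is unclear whether coincidences of Jones polynomials are the rule or the exception. Among prime alternating links they are the rule: the proportion of links detected by the Jones polynomial decays exponentially \cite{KLTVZ25}. We show that the opposite happens for two-bridge links. Here links are unoriented, knots count as links, and a link is not identified with its mirror image.

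\begin{theorem}\label{thm:jones}
There is a constant $\theta<2$ such that, for all but $O(\theta^n)$ two-bridge links $K$ with $n$ crossings, no other two-bridge link has the same Jones polynomial as $K$, even up to a factor $\pm t^{k/2}$. Moreover, at most $\exp(O(n/\log n))$ two-bridge links with $n$ crossings share any given Jones polynomial.
\end{theorem}

There are asymptotically $2^{n-3}$ two-bridge links with $n$ crossings, and two thirds of them are knots \cite{ES87}. Thus the Jones polynomial is a complete invariant for almost all two-bridge knots. We obtain the corresponding statement for numerators as well.

\begin{theorem}\label{thm:numerator}
There is a constant $\theta<2$ such that, for all but $O(\theta^n)$ words $u$ of length $n$, the only words $v$ with $N_v=N_u$ are $u$ and $\overline u$.
\end{theorem}

In other words, the numerator of $[r/s]_q$ almost always determines $s$ up to the symmetry $ss'\equiv-1\pmod r$. This is conjectured for all prime $r$ in \cite{KMRWY}, in an equivalent form for denominators. It would follow from an irreducibility conjecture which is known for some special families \cite{Miy26}. Our proof does not use irreducibility, and it does not settle the prime case.

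Although the exceptions in Theorem~\ref{thm:markoff} are rare, they are not all of the expected form.

\begin{theorem}\label{thm:question}
Let $g=\mathtt{0101100101}$ and $h=\mathtt{0110101001}$. Then
\[
\mu_q(\a\,g\,\a\b\,h\,\a\b\,g\,\b)_{12}=\mu_q(\a\,h\,\a\b\,g\,\a\b\,h\,\b)_{12},
\]
and these two words are not related by any chain of the identities \eqref{e:first} and~\eqref{e:second}.
\end{theorem}

Theorems~\ref{thm:markoff}, \ref{thm:jones} and~\ref{thm:numerator} are proved together in Section~\ref{sec:proof}. The one deep result that we use is Breuillard's uniform Tits alternative, and we do not compute~$\theta$. Theorem~\ref{thm:question} is proved in Section~\ref{sec:new}. The original conjecture, at $q=1$, is not affected by these results.

\section{Proof of Theorems~\ref{thm:markoff}, \ref{thm:jones} and~\ref{thm:numerator}}\label{sec:proof}

The idea is to cut a word as $u=xmy$, with a comparatively short middle part $m$, and to let $m$ vary. Suppose that $u$ collides with a word $v=x'm'y'$. An expansion at $q=0$ shows that $(x,y)$ leaves few possibilities for $(x',y')$. Once the four ends are fixed, the collision is a linear relation between $M_q(m)$ and $M_q(m')$. We show that this relation confines $M_\xi(m)$ to a hyperplane for some complex number $\xi$, which happens for an exponentially small proportion of the words~$m$.

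\subsection{A norm identity}

Put
\[
\Phi=q^2-q+1,\qquad
E=\begin{pmatrix}q&1\\q^2&1\end{pmatrix},\qquad
F=\begin{pmatrix}1&q\\1&1\end{pmatrix},\qquad
G_u=E\,M_q(u)\,F.
\]
From the definitions, we have
\[
\binom{N_u}{J_u}=E\,M_q(u)\binom11\quad\text{and}\quad N_u=M_q(\b u\b)_{12}.
\]
For a polynomial $P$, we write $P^*=q^{\deg P}P(1/q)$.

We first express $G_u$ in terms of $N_u$ and $J_u$. This is a form of the unitarity of the Burau representation \cite{Squ84}, which is related to $M_q$ in \cite{MOV24}. Similar identities appear in \cite[\S6]{LR21}.

\begin{lemma}\label{lem:norm}
Let $u$ be a word of length $n$. The polynomials $N_u$ and $J_u$ are monic, of degrees $n+1$ and $n+2$, with constant term $1$. We have
\begin{gather}
G_u=\begin{pmatrix}N_u&J_u^*\\J_u&\Phi N_u^*\end{pmatrix},\qquad
\Phi N_uN_u^*-J_uJ_u^*=q^{n+1}(1-q)^2,\label{e:norm}\\
(N_{\overline u},J_{\overline u})=(N_u,J_u^*),\qquad
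(N_{\widetilde u},J_{\widetilde u})=(N_u^*,J_u).\label{e:sym}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $C=\left(\begin{smallmatrix}1&q-1\\1-q&q\end{smallmatrix}\right)$ satisfies
\[
L_qC=q\,CL_{1/q},\quad R_qC=q\,CR_{1/q},\quad C\binom11=\binom q1,\quad
EC=\begin{pmatrix}1&q^2\\\Phi&q\Phi\end{pmatrix}.
\]
Hence the second column of $G_u$ is
\[
E\,M_q(u)\,C\binom11=q^nEC\,M_{1/q}(u)\binom11=\binom{q^{n+2}J_u(1/q)}{\Phi\,q^{n+1}N_u(1/q)}.
\]
At $q=0$, both rows of $E$ are $(0,1)$, and this row is fixed by $L_0$ and $R_0$. So all entries of $G_u$ are polynomials with constant term $1$. This gives the degrees, the leading coefficients and the formula for $G_u$. Taking determinants completes the proof of \eqref{e:norm}.

With $Q=\diag(q,1)$, we have $QL_qQ^{-1}={}^t\!R_q$ and $QR_qQ^{-1}={}^t\!L_q$, so that ${}^t\!M_q(\overline u)=QM_q(u)Q^{-1}$, as in \cite[\S3.1]{LLS23}. Since $(1,1)Q=(q,1)$ and $Q^{-1}\,{}^t\!E=F$, the row $(N_{\overline u},J_{\overline u})$ is the first row of $G_u$.

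Finally, let $u^c$ be $u$ with the two letters exchanged, and let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $M_q(u^c)=q^nXM_{1/q}(u)X$, as one checks on letters. Hence $(N_{u^c},J_{u^c})=(N_u^*,J_u^*)$, and the last formula follows from $\widetilde u=\overline{u^c}$.
\end{proof}

The quotient $\phi_u=J_u/N_u$ is a complete invariant.

\begin{lemma}\label{lem:free}
The number $\phi_u(2)$ determines the word $u$.
\end{lemma}

\begin{proof}
As $E$ is invertible at $q=2$, this number determines the ratio of the two entries of $M_2(u)\binom11$, which are positive. The ratio equals $1$ if $u$ is empty. It is smaller than $1$ if $u$ begins with $\a$, and greater than $1$ if $u$ begins with $\b$. We can thus read off the first letter, multiply by the inverse of its matrix, and continue.
\end{proof}

To treat $N$ and $J$ at the same time, we fix one of the two conventions
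\[
(A_u,B_u,u^\dagger)=(N_u,J_u,\overline u)\qquad\text{or}\qquad(A_u,B_u,u^\dagger)=(J_u,N_u,\widetilde u).
\]
In both, $A_{u^\dagger}=A_u$ and $B_{u^\dagger}=B_u^*$ by \eqref{e:sym}. We call $v$ a \emph{partner} of $u$ if $A_v=A_u$ and $v\notin\{u,u^\dagger\}$.

The next lemma shows that $A_u$ determines $B_uB_u^*$. Recovering a polynomial $B$ from $BB^*$ by distributing factors is the classical problem of homometric sets \cite{RS82}; see \cite{ADMOP15} for its use on words.

\begin{lemma}\label{lem:fiber}
If $A_v=A_u$, then
\[
|v|=|u|,\qquad B_vB_v^*=B_uB_u^*,\qquad \phi_v\phi_{v^\dagger}=\phi_u\phi_{u^\dagger}.
\]
If $|u|=n\ge2$, there are at most $\exp(O(n/\log n))$ such words $v$.
\end{lemma}

\begin{proof}
The three equalities follow from Lemma~\ref{lem:norm}. The entries of $M_2(u)\binom11$ are at most $3^n$, so $B_v(2)$ is a positive divisor of the positive integer $B_u(2)B_{u^\dagger}(2)\le25\cdot9^n$. This divisor determines $\phi_v(2)$, and therefore $v$. We conclude with the classical bound $\exp(O(\log x/\log\log x))$ for the number of divisors of an integer at most~$x$.
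\end{proof}

The $q$-Markoff map fits into this setting. For $|w|\ge2$, define $u_w$ by
\begin{equation}\label{e:uw}
\sigma(w)=\b\,u_w\,\b\a^i,
\end{equation}
where $i=1$ if $w$ ends with $\a$ and $i=2$ if $w$ ends with $\b$. Since $L_q$ fixes $\binom01$, we have $\mu_q(w)_{12}=N_{u_w}$. Counting letters gives
\begin{equation}\label{e:balance}
|u_w|_\b-|u_w|_\a=i-2,
\end{equation}
so $u_w$ determines $i$, and then $w$.

We consider three cases, each with a set $\U_n$ of $2^n$ words and a homomorphism~$\rho$:
\begin{itemize}
\item[(I)] $A=N$, $\U_n=\{\a,\b\}^n$, and $\rho$ is the identity;
\item[(II)] $A=J$, $\U_n=\{\a,\b\}^n$, and $\rho$ is the identity;
\item[(III)] $A=N$, $\U_n=\{u_w\mid w\in\{\a,\b\}^n\}$, and $\rho=\sigma$.
\end{itemize}
A quantity is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$. The three theorems will be deduced from the following statement.

\begin{proposition}\label{prop:main}
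In each of the three cases, the proportion of words in $\U_n$ that have a partner in $\U_n$ is exponentially small.
\end{proposition}

\subsection{Reading a word from its two ends}

Let $u[j]$ be the prefix of length $j$ of $u$, and let $\run(u)$ be the number of maximal runs of the letter $\b$ in $u$. An integer $j$ with $0\le j\le|u|/2$ is a \emph{critical index} of $u$ if
\[
\big|\run(u[j])-\run(u^\dagger[j])\big|\le2.
\]
The first coefficients of the power series $\phi_u$ depend only on the first letters of $u$. This is the stabilization phenomenon behind $q$-real numbers \cite{MO22}. We show that the product $\phi_u\phi_{u^\dagger}$ allows us to read $u$ from both ends at once, with a choice to be made only at critical indices.

\begin{lemma}\label{lem:ends}
Let $x,y$ be words, let $0\le h<\min(|x|,|y|)$, and let $t\ge0$. Let $\mathcal V$ be the set of words $v$ that have at most $t$ critical indices and satisfy $A_v=A_{xmy}$ for some word $m$. As $v$ runs through $\mathcal V$, the pair formed by its prefix and its suffix of length $h$ takes at most $4^t$ values.
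\end{lemma}

\begin{proof}
For any word $v$, let $z_v$ be the first entry of $M_q(v)\binom11$ divided by the second. It equals $1$ for the empty word, and
\[
z_{\a v}=\frac{qz_v}{1+qz_v},\qquad z_{\b v}=1+qz_v,\qquad \phi_v=\frac{1+q^2z_v}{1+qz_v}.
\]
Hence $z_v\in\Z[[q]]$ and $z_v(0)\in\{0,1\}$. Viewing a letter $a$ as an integer, we have
\begin{equation}\label{e:z}
z_{av}\equiv a+z_v(0)\,q,\qquad \phi_v\equiv1-z_v(0)\,q\pmod{q^2}.
\end{equation}

For a word $p$, put $D_p(z)=(q,1)M_q(p)\binom z1$. Let $\delta_p=0$ if $p$ ends with $\b$, and $\delta_p=1$ otherwise. Induction on $|p|$ gives $(q,1)M_q(p)\equiv(\delta_pq,\,1+\run(p)\,q)\pmod{q^2}$, so that
\begin{equation}\label{e:D}
D_p(z)\equiv1+\big(\run(p)+\delta_p\,z(0)\big)q\pmod{q^2}
\end{equation}
for $z\in\Z[[q]]$. Since $\det(EM_q(p))=q^{|p|+1}(1-q)$, we also have
\begin{equation}\label{e:diff}
\phi_{pv}-\phi_{pv'}=q^{|p|+1}(q-1)\,\frac{z_v-z_{v'}}{D_p(z_v)D_p(z_{v'})}
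\end{equation}
for all words $v,v'$.

By \eqref{e:diff}, the residue of $\phi_{xmy}\phi_{(xmy)^\dagger}$ modulo $q^{h+2}$ does not depend on $m$. By Lemma~\ref{lem:fiber}, the residue of $\phi_v\phi_{v^\dagger}$ modulo $q^{h+2}$ is therefore the same for all $v\in\mathcal V$.

The pairs $(v[j],v^\dagger[j])$ with $v\in\mathcal V$ and $0\le j\le h$ form a rooted tree in which each vertex has at most four children. Suppose that a vertex $(p,s)$ of depth $j<h$ has two distinct children $(pa,sb)$ and $(pa',sb')$, which come from $v$ and $v'$. Put
\[
T_1=\frac{(\phi_v-\phi_{v'})\,\phi_{v^\dagger}}{q^{j+1}(q-1)},\qquad
T_2=\frac{\phi_{v'}\,(\phi_{v^\dagger}-\phi_{v'^\dagger})}{q^{j+1}(q-1)}.
\]
As $j+3\le h+2$, we have $T_1+T_2\equiv0\pmod{q^2}$. The constant terms of $T_1$ and $T_2$ are $a-a'$ and $b-b'$. They are not both zero, so $a-a'=b'-b=\pm1$. Now \eqref{e:z}, \eqref{e:D} and \eqref{e:diff} give, modulo $q^2$,
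\[
T_1\equiv(a-a')\big(1-(2\run(p)+\kappa_1)q\big),\qquad
T_2\equiv(b-b')\big(1-(2\run(s)+\kappa_2)q\big),
\]
with $-1\le\kappa_1,\kappa_2\le3$. Comparing the coefficients of $q$, we get $|\run(p)-\run(s)|\le2$. Thus $j$ is a critical index of every word of $\mathcal V$ whose path goes through $(p,s)$.

Every path from the root to a leaf therefore contains at most $t$ vertices with more than one child, and the tree has at most $4^t$ leaves.
\end{proof}

Critical indices correspond to returns of a random walk, so most words have few of them.

\begin{lemma}\label{lem:critical}
For every $\varepsilon>0$, the proportion of words in $\U_n$ with more than $\varepsilon n$ critical indices is exponentially small.
\end{lemma}

\begin{proof}
Let $u$ be uniformly distributed in $\U_n$. We construct a random walk $(X_k)$ from $0$, whose steps are differences of two independent fair bits, such that the number of critical indices of $u$ is at most
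\begin{equation}\label{e:visits}
K\big(1+\#\{1\le k\le n/2-1\mid |X_k|\le K\}\big)
\end{equation}
for an absolute constant $K$.

In cases (I) and (II), let $\ch(p)$ be the number of positions in $p$ where a letter differs from the next one. Then $0\le2\run(p)-\ch(p)\le2$. The events that a letter of $u$ differs from the next are independent, each with probability $1/2$. So we may take $X_k=\ch(u[k+1])-\ch(u^\dagger[k+1])$.

In case (III), write $u=u_w$ and take $X_k=|w[k]|_\b-|\widetilde w[k]|_\b$. By \eqref{e:uw}, the word $\b u$ is a prefix of $\sigma(w)$, and $\b^i\a\,\overline u$ is a prefix of $\overline{\sigma(w)}=\sigma(\widetilde w)$. Let $j$ be a critical index of $u$, and put
\[
k=\run(\b\,u[j]),\qquad k'=\run(\b^i\a\,\overline u[j]).
\]
Then $|k-k'|\le3$. Each letter of $w$ contributes exactly one run of $\b$'s to $\sigma(w)$. Therefore
\[
j=2k+2|w[k]|_\b+O(1)=2k'+2|\widetilde w[k']|_\b+O(1),
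\]
which gives $X_k=O(1)$. Since $2j\le|u|$, we have $k+k'\le n+O(1)$, so $k\le n/2+O(1)$. Each $k$ arises from at most four values of $j$. This proves \eqref{e:visits}.

After $k$ steps, the walk takes any given value with probability $O(k^{-1/2})$. Cut time into blocks of $T$ steps. Given the past, the expected number of visits to $[-K,K]$ during a block is $O(\sqrt T)$. We fix $T$ so large that this is at most $\varepsilon T/(2K)$. By the Azuma--Hoeffding inequality, the probability of more than $\varepsilon n/(2K)$ visits up to time $n/2$ is exponentially small.
\end{proof}

\subsection{Varying the middle of a word}

We call a set $S$ of words \emph{flat} if there is $\xi\in\C$ with $|\xi|\notin\{0,1\}$ such that the matrices $M_\xi(m)$, $m\in S$, do not span $\Mat_2(\C)$.

Let $\K=\Q(q)$. We have
\[
A_{xmy}=\alpha_x\,M_q(m)\,\beta_y,\qquad\text{where}\quad\beta_y=M_q(y)\binom11,
\]
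and $\alpha_x$ is the first row of $EM_q(x)$ if $A=N$ and the second row if $A=J$. We equip $\Mat_2(\K)$ with the nondegenerate symmetric form $\langle Z,Y\rangle=\tr(Z\adj Y)$, where $\adj$ denotes the adjugate. It satisfies
\[
\langle Z,Z\rangle=2\det Z\qquad\text{and}\qquad\alpha Z\beta=\langle Z,\adj(\beta\alpha)\rangle
\]
for every row $\alpha$ and column $\beta$. For a linear automorphism $T$ of $\Mat_2(\K)$, we define the automorphism $T^\vee$ by $\langle TZ,T^\vee Y\rangle=\langle Z,Y\rangle$.

To each subspace $W$ of $\Mat_2(\K)\times\Mat_2(\K)$, we attach once and for all a polynomial $f_W(\alpha,\beta)$ as follows.
\begin{itemize}
\item If $W$ contains an element $(Z,0)$ with $Z\ne0$, we choose one and put $f_W=\alpha Z\beta$.
\item If $W$ is the graph of an automorphism $T$, we put $f_W=\det T^\vee(\adj(\beta\alpha))$.
\item Otherwise, we put $f_W=0$.
\end{itemize}
Let $\Lambda$ be a positive integer. A pair of words $(x,y)$ is \emph{$\Lambda$-special} if $f_W(\alpha_x,\beta_y)=0$ for some $W$ such that $f_W$ is not the zero polynomial and $W$ is spanned by pairs $(M_q(m),M_q(m'))$ with $|m|,|m'|\le\Lambda$.

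Special pairs are rare when $\Lambda$ is small compared with the length of the ends.

\begin{lemma}\label{lem:special}
If $\mathcal X$ and $\mathcal Y$ are sets of $2^k$ words each, then the proportion of $\Lambda$-special pairs in $\mathcal X\times\mathcal Y$ is at most $2^{16\Lambda+18-k}$.
\end{lemma}

\begin{proof}
We have $E\beta_y={}^t(N_y,J_y)$. By Lemma~\ref{lem:norm}, the row $\alpha_xF$ is $(N_{\overline x},J_{\overline x})$ or $(J_{\widetilde x},\Phi N_{\widetilde x})$. By Lemma~\ref{lem:free}, the vectors $\alpha_x$ are thus pairwise non-proportional, and so are the vectors $\beta_y$.

A nonzero $f_W$ is bihomogeneous of bidegree $(1,1)$ or $(2,2)$. So $f_W(\alpha_x,\cdot)$ vanishes identically for at most two words $x$, and for any other $x$ it vanishes at $\beta_y$ for at most two words $y$. This excludes at most $4\cdot2^k$ pairs. Each relevant $W$ is spanned by eight pairs of matrices, possibly repeated, so there are at most $2^{16(\Lambda+1)}$ subspaces to consider.
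\end{proof}

The next result is the central step of the proof.

\begin{proposition}\label{prop:middle}
Let $x,y,x',y'$ be words such that $(x,y)$ is not $\Lambda$-special, and let $S$ be a set of words of length at most $\Lambda$. Assume that, for every $m\in S$, the word $xmy$ has a partner $x'm'y'$ with $|m'|\le\Lambda$. Then $S$ is flat.
\end{proposition}

\begin{proof}
If the matrices $M_q(m)$, $m\in S$, do not span $\Mat_2(\K)$, then $S$ is flat with $\xi=2$. So we assume that they do. We choose one word $m'$ for each $m\in S$, and we let $W$ be the span of the pairs $(M_q(m),M_q(m'))$. By linearity,
\begin{equation}\label{e:linear}
\alpha_xZ\beta_y=\alpha_{x'}Z'\beta_{y'}\qquad\text{for all }(Z,Z')\in W.
\end{equation}
As $(x,y)$ is not special, $W$ contains no element $(Z,0)$ with $Z\ne0$. The second projection is thus injective on $W$, while the first is surjective. Hence $W$ is the graph of an automorphism $T$.

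We claim that $\det\circ\,T$ is a multiple of $\det$. Equation \eqref{e:linear} says that
\[
T^\vee(\adj(\beta_y\alpha_x))=\adj(\beta_{y'}\alpha_{x'}).
\]
This matrix is singular, so $f_W(\alpha_x,\beta_y)=0$. As $(x,y)$ is not special, $f_W$ is the zero polynomial. The quadratic form $\det\circ\,T^\vee$ therefore vanishes on all singular matrices over an algebraic closure of $\K$. Since $\det$ is irreducible and $T^\vee$ is invertible, we get $\det\circ\,T^\vee=\lambda\det$ with $\lambda\in\K^\times$. Polarizing gives
\[
\langle T^\vee Z,T^\vee Y\rangle=\lambda\langle Z,Y\rangle=\lambda\langle TZ,T^\vee Y\rangle.
\]
Thus $T^\vee=\lambda T$, which proves the claim.

Now consider the two matrices of linear forms in $Z$
\[
\Gamma(Z)=E\,M_q(x)\,Z\,M_q(y)\,F,\qquad
\Gamma'(Z)=E\,M_q(x')\,T(Z)\,M_q(y')\,F.
\]
At $Z=M_q(m)$ with $m\in S$, they are equal to $G_u$ and $G_v$, where $u=xmy$ and $v=x'm'y'$. By the claim, $\det\Gamma'$ is a multiple of $\det\Gamma$. The factor is $1$ because $|u|=|v|$. By \eqref{e:norm}, the matrices $G_u$ and $G_v$ have the same diagonal entries if $A=N$, and the same antidiagonal entries if $A=J$. Since the matrices $M_q(m)$ span, the corresponding two entries of $\Gamma$ and $\Gamma'$ are equal as linear forms.

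It follows that the product of the other two entries is the same nonzero quadratic form for $\Gamma$ and for $\Gamma'$. By unique factorization, these entries of $\Gamma$ are proportional to those of $\Gamma'$, in one of the two orders. In view of \eqref{e:norm}, there is a rational function $c\in\K^\times$, independent of $m$, such that
\[
B_v=c\,B_u\ \text{ for all }m\in S,\qquad\text{or}\qquad B_{v^\dagger}=c\,B_u\ \text{ for all }m\in S.
\]

If $c=1$, then $\phi_u$ is equal to $\phi_v$ or $\phi_{v^\dagger}$. By Lemma~\ref{lem:free}, this is impossible for a partner $v$ of $u$. So $c$ is a quotient of two distinct monic polynomials of the same degree, and it has a pole $\xi\in\C$. Then
\[
B_{xmy}(\xi)=0\qquad\text{for all }m\in S.
\]
We have $\xi\ne0$ because $B_u(0)=1$. Lemma~\ref{lem:fiber} gives $c(q)c(1/q)=1$. As $c$ has real coefficients, it has modulus $1$ on the unit circle, and so $|\xi|\ne1$. Finally, $B_{xmy}(\xi)$ is the value at $M_\xi(m)$ of a nonzero linear form which does not depend on $m$. Hence $S$ is flat.
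\end{proof}

\subsection{Flat sets are small}

We have no control over the number $\xi$ in Proposition~\ref{prop:middle}, so we need a bound that is uniform in $\xi$. It comes from the following result; see \cite[Theorem~1.1]{Bre08}, and \cite{Bre11} for a self-contained proof in dimension two.

\begin{theorem}[Breuillard]\label{thm:breuillard}
There is an absolute constant $\nu$ such that, if $g_\a,g_\b\in\GL_2(\C)$ generate a group that is not virtually solvable, then two words of length at most $\nu$ in $g_\a^{\pm1},g_\b^{\pm1}$ freely generate a free group of rank two.
\end{theorem}

Uniform anti-concentration results of the following kind are proved in much greater generality in \cite{BB25}. We include the short deduction of the case that we need.

\begin{lemma}\label{lem:flat}
There are constants $C,\eta>0$ such that, for every flat set $S$ and every $\ell$, the proportion of words $w\in\{\a,\b\}^\ell$ with $\rho(w)\in S$ is at most $Ce^{-\eta\ell}$.
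\end{lemma}

\begin{proof}
Let $|\xi|\notin\{0,1\}$, and write $g_w=M_\xi(\rho(w))$. All constants below are independent of $\xi$.

We first check that $\langle g_\a,g_\b\rangle$ is not virtually solvable. The matrices $L_\xi$ and $R_\xi$ act on $\PP^1(\C)$ as loxodromic maps, with fixed points $0,\,1-1/\xi$ and $\infty,\,1/(1-\xi)$. These four points are distinct because $\Phi(\xi)\ne0$. So large powers of the two maps generate a free group of rank two, which settles cases (I) and (II). Next, $(R_\xi L_\xi^{-1}R_\xi)^2$ and $(L_\xi^{-1}R_\xi)^3$ are scalar, so $L_1\mapsto L_\xi$ and $R_1\mapsto R_\xi$ define a homomorphism $\PSL_2(\Z)\to\PGL_2(\C)$. Conjugation by $R_1$ turns $\mu_1(\a)$ and $\mu_1(\b)$ into $L_1R_1$ and $(R_1L_1)(L_1R_1)$. These are classical generators of the commutator subgroup of $\PSL_2(\Z)$, which has index $6$. This settles case (III).

Let $r_1,r_2$ be the free generators given by Theorem~\ref{thm:breuillard}. The commutators $[r_1,r_2]$ and $[r_1^2,r_2]$ are again free generators of a free group. They are words of length at most $6\nu$ in $g_\a^{\pm1},g_\b^{\pm1}$ with total exponent zero. Putting $d=g_\a^{-1}g_\b$, we can write each of them as a product of at most $6\nu$ factors $g_\a^{-i}d^{\pm1}g_\a^i$ with $|i|\le6\nu$. After conjugation by $g_\a^{6\nu}$, we have $0\le i<t$, where $t=12\nu+1$, and then
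\[
g_\a^{-i}d\,g_\a^i=(g_\a^t)^{-1}\,g_\a^{t-i-1}g_\b\,g_\a^i.
\]
We obtain free generators $h_1,h_2$ of a free group, each of which is a product of at most $6\nu$ elements $g_v^{-1}g_{v'}$ with $|v|=|v'|=t$.

Let $\pi$ be the permutation representation of $\GL_2(\C)$ on $\ell^2(\PP^1(\C))$. The stabilizers of points in $\langle h_1,h_2\rangle$ are solvable, hence cyclic. So the restriction of $\pi$ to this group is weakly contained in the regular representation. By Kesten's theorem \cite{Kes59}, the average of the four operators $\pi(h_i^{\pm1})$ has norm at most $\sqrt3/2$. Thus every unit vector $f$ satisfies $\|\pi(h_i)f-f\|^2\ge2-\sqrt3>1/4$ for some $i$. It follows that
\[
\|\pi(g_v)f-\pi(g_{v'})f\|\ge\frac1{12\nu}
\]
for some words $v,v'$ of length $t$. By the parallelogram law, the operator $\mathcal P=\frac12(\pi(g_\a)+\pi(g_\b))$ satisfies $\|\mathcal P^t\|\le\tau$ for an absolute constant $\tau<1$. Let $w$ be uniformly distributed in $\{\a,\b\}^\ell$. Evaluating $\mathcal P^\ell$ on the indicator functions of points gives
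\begin{equation}\label{e:rankone}
\Pr(\alpha\,g_w\,\beta=0)\le\tau^{\lfloor\ell/t\rfloor}
\end{equation}
for every nonzero row $\alpha$ and nonzero column $\beta$.

It remains to bound $\Pr(\tr(Yg_w)=0)$ for an arbitrary matrix $Y\ne0$. Write $w=w_1w_2$ with $|w_1|=\lfloor\ell/2\rfloor$, and let $w_1'$ be an independent copy of $w_1$. By the Cauchy--Schwarz inequality,
\[
\Pr\big(\tr(Yg_w)=0\big)^2\le\Pr\big(\tr(Yg_{w_1}g_{w_2})=\tr(Yg_{w_1'}g_{w_2})=0\big).
\]
If $Yg_{w_1}$ and $Yg_{w_1'}$ are proportional, then $\alpha g_{w_1}\beta=0$, where $\alpha$ is a fixed nonzero row of $Y$ and $\beta$ spans the kernel of $\alpha g_{w_1'}$. If they are not, then their span contains a matrix $\beta\alpha$ of rank one, depending only on $w_1$ and $w_1'$, and the event on the right implies $\alpha g_{w_2}\beta=0$. By \eqref{e:rankone}, the right-hand side is at most $2\tau^{\lfloor\lfloor\ell/2\rfloor/t\rfloor}$.
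\end{proof}

\subsection{End of the proof}

We now combine the three steps.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\eta$ be as in Lemma~\ref{lem:flat}, let $n$ be large, and put
\[
k=\Big\lfloor\frac{199\,n}{400}\Big\rfloor,\quad
\ell=n-2k=\frac n{200}+O(1),\quad
\Lambda=5\ell+2,\quad
\varepsilon=\frac{\eta}{400\log4}.
\]
Cut each $w\in\{\a,\b\}^n$ as $w_1w_2w_3$ with $|w_1|=|w_3|=k$. This cuts the corresponding word of $\U_n$ as $u=xmy$. In cases (I) and (II), we take $(x,m,y)=(w_1,w_2,w_3)$. In case (III), we define $x,m,y$ by
\[
\sigma(w_1)=\b x,\qquad m=\sigma(w_2),\qquad\sigma(w_3)=y\,\b\a^i,
\]
with $i$ as in \eqref{e:uw}; note that $y$ determines $i$ by counting letters. In all cases, $x$ and $y$ run independently through sets of $2^k$ words, $m=\rho(w_2)$, and $|m|\le4\ell$.

We discard three sets of words $u$, each of exponentially small proportion.
\begin{itemize}
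\item The words such that $|x|$ and $|y|$ differ by more than $\ell$. These occur only in case (III), where Hoeffding's inequality applies.
\item The words such that $(x,y)$ is $\Lambda$-special. Lemma~\ref{lem:special} applies, because $16\Lambda-k=-39n/400+O(1)$.
\item The words that have a partner in $\U_n$ with more than $\varepsilon n$ critical indices. Such partners form an exponentially small proportion of $\U_n$ by Lemma~\ref{lem:critical}, and each is a partner of only $e^{o(n)}$ words by Lemma~\ref{lem:fiber}.
\end{itemize}

Fix $(x,y)$, and put $h=\min(|x|,|y|)-1$. For each remaining word $u=xmy$ that has a partner in $\U_n$, choose one such partner and write it as $x'm'y'$ with $|x'|=|y'|=h$. Then
\[
|m'|=|m|+|x|+|y|-2h\le4\ell+\ell+2=\Lambda.
\]
By Lemma~\ref{lem:ends}, the pair $(x',y')$ takes at most $4^{\varepsilon n}$ values. By Proposition~\ref{prop:middle}, the words $m$ that lead to a given value form a flat set. By Lemma~\ref{lem:flat}, the proportion of words $w_2$ concerned is at most
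\[
4^{\varepsilon n}\,Ce^{-\eta\ell}=O(e^{-\eta n/400}).
\]
This bound is uniform in $(x,y)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerator}]
Since $N_v=N_u$ implies $|v|=|u|$, this is case (I) of Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jones}]
By Schubert's classification \cite{Sch56}, the links associated with $r/s>1$ and $r'/s'>1$ are isotopic if and only if $r=r'$ and $s'\equiv s^{\pm1}\pmod r$. If $M_1(u)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $M_1(\widetilde u)=\left(\begin{smallmatrix}d&b\\c&a\end{smallmatrix}\right)$. The words $u$ and $\widetilde u$ thus have the same numerator $r=a+b+c+d$, and the product of their denominators is $(c+d)(c+a)=cr+1$. Hence $K_v=K_u$ if and only if $v\in\{u,\widetilde u\}$.

The crossing number of a non-split alternating link is the span of its Jones polynomial \cite[Chapter~5]{Lic97}, so $K_u$ has $|u|+2$ crossings. As $J_u$ and $J_v$ have constant term $1$, Equation \eqref{e:jones} shows that the Jones polynomials of $K_u$ and $K_v$ agree up to a factor $\pm t^{k/2}$ if and only if $J_u=J_v$. The theorem now follows from case (II) of Proposition~\ref{prop:main} and from Lemma~\ref{lem:fiber}.
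\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markoff}]
Let $w'\ne w$ satisfy $\mu_q(w')_{12}=\mu_q(w)_{12}$, with $|w|=n\ge2$. By \cite[Proposition~2.3]{LLS23}, words with the same image have the same length, so $u_{w'}\in\U_n$. By case (III) of Proposition~\ref{prop:main}, we have $u_{w'}=\overline{u_w}$ unless $w$ belongs to an exceptional set of size $O(\theta^n)$.

Suppose that $u_{w'}=\overline{u_w}$. The left-hand side of \eqref{e:balance} takes opposite values for $w$ and $w'$, so $i=2$ for both words. In particular, $w$ and $u_{w'}$ end with $\b$. Hence $u_w$ begins with $\a$, and so does $w$. Writing $w=\a g\b$, we get $u_w=\a\,\sigma(g)\,\b$ and $u_{w'}=\a\,\sigma(\widetilde g)\,\b$. Thus $w'=\a\widetilde g\b$.

Finally, the $2^{n-2}$ words $\a g\b$ are matched in pairs by \eqref{e:first}, except for the $O(2^{n/2})$ words where $g$ is a palindrome. Taking $\theta\ge\sqrt2$, we find $3\cdot2^{n-2}+2^{n-3}+O(\theta^n)$ distinct values.
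\end{proof}

\begin{remark}\label{rem:lower}
The number of exceptions in Theorem~\ref{thm:markoff} does grow exponentially. If $g$ is not a palindrome, then \eqref{e:second} shows that $\a\,g\,\a\b\,\widetilde g\,\a\b\,g\,\b$ is an exception. Hence $\theta$ cannot be smaller than $2^{1/3}$.
\end{remark}

\section{The known identities do not give all collisions}\label{sec:new}

In this section, we show that every collision between words of the form $\a g\b$ produces longer ones. The construction is in the spirit of the interleaving of words in \cite{ADMOP15}.

\begin{theorem}\label{thm:alternate}
Let $g,h$ be words with $\mu_q(\a g\b)_{12}=\mu_q(\a h\b)_{12}$. For all $p_1,\dots,p_{2k}\in\{\a\b,\b\a\}$, we have
\[
\mu_q(\a\,g\,p_1\,h\,p_2\,g\cdots h\,p_{2k}\,g\,\b)_{12}
=\mu_q(\a\,h\,p_1\,g\,p_2\,h\cdots g\,p_{2k}\,h\,\b)_{12}.
\]
\end{theorem}

\begin{proof}
Put $u=\a\,\sigma(g)\,\b$ and $v=\a\,\sigma(h)\,\b$, so that $N_u=N_v$. By Lemma~\ref{lem:fiber}, we have $J_uJ_u^*=J_vJ_v^*$. With $\lambda=J_v/J_u$ and $D=\diag(1,\lambda)$, Equation \eqref{e:norm} gives
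\[
G_v=DG_uD^{-1}\qquad\text{and}\qquad G_u=D^{-1}G_vD.
\]
We have $\sigma(\a\b)=\b\,\mathtt{0110}\,\a$ and $\sigma(\b\a)=\b\,\mathtt{1001}\,\a$, and a direct computation gives
\[
F^{-1}M_q(\mathtt{0110})E^{-1}=\frac1{1-q}\begin{pmatrix}0&-q^3\\1&0\end{pmatrix},\qquad
F^{-1}M_q(\mathtt{1001})E^{-1}=\frac1{1-q}\begin{pmatrix}0&1\\-q^3&0\end{pmatrix}.
\]
Let $\Delta_i$ be the first of these matrices if $p_i=\a\b$, and the second if $p_i=\b\a$. The two sides of the identity to be proved are the upper left entries of
\[
H=G_u\Delta_1G_v\Delta_2G_u\cdots\Delta_{2k}G_u
\qquad\text{and}\qquad
H'=G_v\Delta_1G_u\Delta_2G_v\cdots\Delta_{2k}G_v.
\]
Since $\Delta_i$ is antidiagonal, we have $D^{-1}\Delta_iD^{-1}=\lambda^{-1}\Delta_i$ and $D\Delta_iD=\lambda\Delta_i$. Substitute the above expressions for $G_v$ and $G_u$ in $H'$. The factors $\lambda^{-1}$ and $\lambda$ each appear $k$ times, so $H'=DHD^{-1}$. Thus $H$ and $H'$ have the same diagonal entries.
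\end{proof}

Taking $h=\widetilde g$ and applying \eqref{e:first} to the right-hand side gives a short proof of \eqref{e:second}. New collisions appear when the pair $(g,h)$ itself comes from \eqref{e:second}.

\begin{proof}[Proof of Theorem~\ref{thm:question}]
With $P=\a\b$ and $Q=\b\a$, we have $g=PPQPP$ and $h=PQQQP$. Equation \eqref{e:second}, for the word $P$ and $p_1=p_2=P$, gives $\mu_q(\a g\b)_{12}=\mu_q(\a h\b)_{12}$. Theorem~\ref{thm:alternate} then gives $\mu_q(\a X\b)_{12}=\mu_q(\a Y\b)_{12}$ for
\[
X=PPQPP\;P\;PQQQP\;P\;PPQPP,\qquad
Y=PQQQP\;P\;PPQPP\;P\;PQQQP.
\]

Suppose that $X=f\,p_1\,\widetilde f\,p_2\,f\cdots p_{2k}\,f$ for some word $f$, with $k\ge1$ and $p_i\in\{P,Q\}$. Then $(2k+1)(|f|+2)=36$, so $k=1$ or $k=4$. If $k=1$, then $f=g$ and $\widetilde f=h$, whereas $\widetilde g=QQPQQ\ne h$. If $k=4$, then $f=P$, and the seventh block of $X$ would be $\widetilde f=Q$, whereas it is $P$. So $X$ has no such factorization. Neither has $\widetilde X$, because the mirror image of such a factorization is again of this form.

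Consequently, the only words that can be reached from $\a X\b$ by \eqref{e:first} and \eqref{e:second} are $\a X\b$ and $\a\widetilde X\b$. The words $X$, $\widetilde X$ and $Y$ begin with $PP$, $QQ$ and $PQ$ respectively, so $\a Y\b$ is not one of them.
\end{proof}

A complete description of the collisions remains open. Remark~\ref{rem:lower} suggests the following quantitative version of the problem.

\begin{question}
Does Theorem~\ref{thm:markoff} hold with $O(\theta^n)$ replaced by $O(2^{(1/3+\varepsilon)n})$ in its first assertion, for every $\varepsilon>0$?
\end{question}

\end{document}
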